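\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cK{\mathcal K}
\def\cO{\mathcal O}
\def\cX{\mathcal X}
\def\R{\mathbb R}
\def\p{\partial}
\def\ve{\varepsilon}
\def\ls{\lesssim}
\def\bn{\mathbf n}
\newcommand{\w}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of the sharp lifespan for 2-D quadratic quasilinear wave equations in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ding, Hou and Yin recently proved the bound $\liminf_{\ve\to0+}\ve\sqrt{T_\ve}\ge\tau_0$ for the lifespan of solutions of size $\ve$ to 2-D quadratic quasilinear wave equations outside a convex obstacle, with Dirichlet or Neumann boundary condition. Here $\tau_0$ is the John--H\"ormander constant of the linear exterior problem. We give a short proof of this theorem. We construct an approximate solution whose error is an arbitrarily small multiple of $\ve^2$ in the energy norm. Such an error is controlled up to times of order $\ve^{-2}$ by the ordinary energy inequality and the embedding $H^2\subset L^\infty$. Thus no decay estimate is needed for the nonlinear solution, and the only vector field commuted with the nonlinear equation is $\p_t$. We also give a short proof of their upper bound for radial solutions.

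\medskip\noindent
\textbf{Keywords.} Lifespan, quasilinear wave equation, exterior domain, radiation field, approximate solution

\medskip\noindent
\textbf{2020 Mathematics Subject Classification.} 35L05, 35L20, 35L72
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}

Let $\cO\subset\R^2$ be a compact convex obstacle with smooth boundary, and let $\cK=\R^2\setminus\cO$. We study the initial boundary value problem (IBVP)
\begin{equation}\label{QWE}
\left\{
\begin{aligned}
&\Box u+Q(u,u)=0, && t>0,\ x\in\cK,\\
&\cB u=0, && t>0,\ x\in\p\cK,\\
&(u,\p_tu)(0,x)=(u_0,u_1)(\ve,x), && x\in\cK.
\end{aligned}
\right.
\end{equation}
Here $\Box=\p_t^2-\Delta$, and $\cB$ is either the identity or the derivative along the unit normal $\bn=(0,n_1,n_2)$. The nonlinearity is
\[
Q(f,g)=Q^{\alpha\beta\mu}\,\p_\mu f\,\p^2_{\alpha\beta}g,\qquad Q^{\alpha\beta\mu}=Q^{\beta\alpha\mu}\in\R,
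\]
where $\p_0=\p_t$ and repeated indices are summed over $0,1,2$. We write $x=r\omega$, $\omega=(\cos\theta,\sin\theta)$, $\tilde\omega=(\omega_0,\omega_1,\omega_2)=(-1,\omega)$ and $\sigma=r-t$. The hypotheses are those of \cite{DHY}.

\begin{itemize}
\item[(H1)] The null condition fails: $q(\theta):=Q^{\alpha\beta\mu}\omega_\alpha\omega_\beta\omega_\mu\not\equiv0$.
\item[(H2)] The data have the form $u_k(\ve,x)=\ve u_k^1(x)+\ve^2u_k^2(\ve,x)$, $k=0,1$. The functions $u_k^1,u_k^2$ are smooth for $0\le\ve<1$, $x\in\overline\cK$, and vanish for $r\ge M_0$, and $(u_0^1,u_1^1)\not\equiv0$. We take $M_0>1$ so large that $\cO\subset\{r<M_0\}$.
\item[(H3)] Let $U_k(\ve,x)$ be the value of $\p_t^ku(0,x)$ computed from the equation and the data. Then $\cB U_k=0$ on $\p\cK$ for $0\le k\le2N$.
\item[(H4)] In the Neumann case, $Q^{\alpha\beta\mu}n_\alpha\xi_\beta\xi'_\mu=0$ at each point of $\p\cK$, for all $\xi,\xi'\in\R^3$ orthogonal to $\bn$.
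\end{itemize}
Condition (H4) is the pointwise form of the admissible condition of \cite{MSS,DHY}.

Let $w_B$ solve $\Box w_B=0$, $\cB w_B=0$ with data $(u_0^1,u_1^1)$. Its Friedlander radiation field is
\[
F_0(\sigma,\theta)=\lim_{r\to\infty}\sqrt r\,w_B(r-\sigma,r\omega).
\]

\begin{theorem}\label{thm1}
Assume (H1)--(H4) with $N\ge10$. Then the lifespan $T_\ve$ of the solution $u\in C([0,T_\ve),H^{2N+1}(\cK))\cap C^1([0,T_\ve),H^{2N}(\cK))$ of \eqref{QWE} satisfies
\begin{equation}\label{lifespan}
\liminf_{\ve\to0+}\ve\sqrt{T_\ve}\ge\tau_0:=\Big(\max_{\sigma,\theta}q(\theta)\,\p_\sigma^2F_0(\sigma,\theta)\Big)^{-1}\in(0,\infty).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Let $\cK=\{r>1\}$, and replace the equation in \eqref{QWE} by
\begin{equation}\label{radial}
\p_t^2u-c^2(\p_tu)\Delta u=0,
\end{equation}
where $c$ is smooth, $c(0)=1$ and $c'(0)\ne0$. Assume that the data are radial and satisfy (H2) and (H3) with $N\ge10$. Then $\limsup_{\ve\to0+}\ve\sqrt{T_\ve}\le\tau_0$, where $\tau_0$ is given by \eqref{lifespan} with $q=2c'(0)$.
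\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.2 of \cite{DHY}, where $N\ge19$ is assumed. If $c^2$ is affine, then \eqref{radial} is a special case of \eqref{QWE}, and the two theorems give $\ve\sqrt{T_\ve}\to\tau_0$.
\end{remark}

\begin{remark}
Convexity enters only through the local energy decay of the linear problem (Lemma \ref{lem:LED}). The proof uses this decay only at a rate $t^{-\gamma}$ with some $\gamma>1/2$.
\end{remark}

\subsection{Previous results}

$\bullet$ For the Cauchy problem, lower bounds in terms of the radiation field are due to John \cite{John87} and H\"ormander. The 2-D result is \cite[Theorem 6.5.8]{Hor}. Alinhac constructed higher order approximate solutions \cite{Al95} and proved that the bound is attained for generic data \cite{Al99}.

\medskip
$\bullet$ In 3-D exterior domains, almost global existence was proved by Keel, Smith and Sogge \cite{KSS04}. A lower bound for semilinear equations in terms of the exterior radiation field was given by Katayama and Kubo \cite{KK}.

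\medskip
$\bullet$ For problem \eqref{QWE}, Lai, Ren and Xu \cite{LRX} obtained $T_\ve\ge C\ve^{-2}|\ln\ve|^{-3}$ in the Dirichlet case. Hou, Yin and Yuan \cite{HYY} obtained $T_\ve\ge\ve^{\delta-2}$ for every $\delta>0$ in the Neumann case. The bound \eqref{lifespan} was proved by Ding, Hou and Yin \cite{DHY}, and theirs is the only earlier proof that we know. The Dirichlet problem with $q\equiv0$ is studied in \cite{HY}.

\subsection{Sketches of proofs}

The proof in \cite{DHY} follows \cite{Hor} in using $\ve w_B$ as the approximate solution until $t=1/\ve$ and then switching to a solution of Burgers' equation. Since $\|Q(w_B,w_B)\|_{L^2}$ is of size $t^{-1/2}$, the resulting error $v$ has size about $\ve^{3/2}$. This is too large for $\int\|\p^2v\|_{L^\infty}dt$ to be bounded by Sobolev embedding over a time $\ve^{-2}$. One must therefore prove that $v$ decays. In \cite{DHY} this takes weighted $L^\infty$--$L^\infty$ estimates for the exterior problem, energy estimates with the rotation field, and three rounds of nonlinear local energy decay.

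An error of size $\ve^2$ needs none of this. We reach that size in two steps.

\medskip
$\bullet$ \textbf{The nonlinear profile is added to the linear solution.} We keep the linear solution for all times. To it we add $\ve r^{-1/2}W$, where $W$ is the change of the Burgers profile from its initial value. The residual is then $O(\ve^2t^{-1-\kappa})$ in $L^2$ for some $\kappa>0$, which is integrable in time.

\medskip
$\bullet$ \textbf{The early interaction is put into the linear solution.} An error $C\ve^2$ with an uncontrolled constant would give only $T_\ve\ge C'\ve^{-2}$. To obtain $\tau_0$, we fix a large time $L$ independent of $\ve$. We replace $w_B$ by $w_B+\ve w_2$, where $w_2$ solves a linear problem whose source is the quadratic interaction before time $2L$. This moves the radiation field by $O(\ve)$ and reduces the error to $C\ve^2L^{-\kappa}+C_L\ve^3$.

\medskip
The profile equation and the comparison with an approximate solution come from \cite{John87,Hor}, and their use for \eqref{QWE} comes from \cite{DHY}. Additive matching is the composite expansion familiar from matched asymptotics. The principle that a sufficiently accurate approximation is justified by Sobolev embedding alone is standard in nonlinear geometric optics; see \cite{Gues}. The cut-off reduction in Section \ref{sect3} is also standard; compare \cite{Kubo,KK,DHY}. For Theorem \ref{thm2} we use Riemann invariants and the crossing of characteristics, in the tradition of \cite{Lax,John85}.

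Section \ref{sect2} states the classical facts that we use. Section \ref{sect3} treats the linear problem, and Section \ref{sect4} constructs the approximate solution. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sect5} and \ref{sect6}.

\medskip\noindent\textbf{Notations:}
\begin{itemize}
\item $\p=(\p_t,\p_1,\p_2)$, $Z=(\p,\p_\theta)$, $D=(\p_\sigma,\p_\theta)$, $\w s=\sqrt{1+s^2}$, $\cK_R=\cK\cap\{r<R\}$.
\item $|f|_k=\sum_{|a|\le k}|\p^af|$ and $\|f\|_k=\sum_{|a|\le k}\|\p^af(t,\cdot)\|_{L^2(\cK)}$. Time derivatives are included in both.
\item $\cX^k(I)=\bigcap_{j=0}^kC^j(I,H^{k-j}(\cK))$.
\item $m=N+2$. We fix $\gamma\in(\frac12,\frac34)$ and put $\kappa=\gamma-\frac12$.
\item $f\ls g$ and $f=O(g)$ mean $|f|\le Cg$.
\end{itemize}

\section{Preliminaries}\label{sect2}

\begin{lemma}[Local theory]\label{lem:local}
(i) Consider $\Box w=f$, $\cB w=0$ with data in $H^k\times H^{k-1}$ and $f\in\cX^{k-1}$, $k\ge2$. Suppose that the values $\p_t^jw(0,\cdot)$ computed from the equation satisfy the boundary condition for $j\le k-1$ (for $j\le k-2$ in the Neumann case). Then there is a unique solution $w\in\cX^k$. It propagates with speed at most one.

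(ii) For small $\ve$, problem \eqref{QWE} has a unique maximal solution $u\in\cX^{2N+1}([0,T_\ve))$. There is $a_1>0$ such that, if $T_\ve<\infty$ and $|\p u|\le a_1$ everywhere, then $\|u(t)\|_{2N+1}$ is unbounded.
\end{lemma}

This is the usual local theory, on which the definition of $T_\ve$ rests. See \cite{Ikawa} for (i). For (ii) see \cite[Section 9]{KSS02} and \cite[Section 6]{LY}, whose arguments depend on the dimension only through Sobolev embedding.

\begin{lemma}[Elliptic estimate]
If $\phi\in H^{k+2}(\cK)$ and $\cB\phi=0$, then
\begin{equation}\label{elliptic}
\|\nabla\phi\|_{H^{k+1}(\cK)}\ls\|\Delta\phi\|_{H^k(\cK)}+\|\nabla\phi\|_{L^2(\cK)}.
\end{equation}
\end{lemma}

Indeed, standard elliptic regularity gives \eqref{elliptic} with the extra term $\|\phi\|_{L^2(\cK_{2M_0})}$ on the right. Poincar\'e's inequality removes this term. In the Neumann case one first subtracts from $\phi$ its mean over $\cK_{2M_0}$.

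\begin{lemma}[Linear local energy decay]\label{lem:LED}
Let $w$ be a finite energy solution of $\Box w=0$, $\cB w=0$ whose data vanish for $r\ge R$. Then
\[
\|w(t)\|_{H^1(\cK_R)}+\|\p_tw(t)\|_{L^2(\cK_R)}\le C_R\w t^{-1}\big(\|w(0)\|_{H^1(\cK)}+\|\p_tw(0)\|_{L^2(\cK)}\big).
\]
\end{lemma}

This classical estimate goes back to Morawetz \cite{Mor} and Vainberg \cite{Vai}. See the proof of \cite[Lemma 3.2]{Kubo} for the Dirichlet case, and \cite{SS} and \cite[Lemma 7.5]{KKL} for the Neumann case. It is also an input of \cite{DHY}.

\section{Asymptotics of linear waves}\label{sect3}

\begin{proposition}\label{prop:lin}
Let $w\in\cX^{2N}([0,\infty))$ satisfy $\cB w=0$. Suppose that $w=0$ for $\sigma\ge M_0$, and that $\Box w=0$ for $t\ge t_*$. Then $F(\sigma,\theta)=\lim_{r\to\infty}\sqrt r\,w(r-\sigma,r\omega)$ exists and vanishes for $\sigma\ge M_0$. Moreover $F,F_\sigma\in C^{m+2}$, and, with constants depending on $w$,
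\begin{align}
|\p Z^aw|&\ls\w r^{-1/2}\w\sigma^{-\gamma}, && |a|\le m+4,\label{lin1}\\
|D^bF_\sigma|&\ls\w\sigma^{-\gamma}, && |b|\le m+2,\label{lin2}\\
\big|\p^aw-r^{-1/2}\tilde\omega^a\p_\sigma^{|a|}F\big|&\ls t^{-3/2}\w\sigma^{1-\gamma}, && 1\le|a|\le m+2,\quad r\ge t/2\ge M_0.\label{lin3}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1: decay.} Apply Lemma \ref{lem:LED} to $\p_t^jw$, $j\le2N-1$, starting at time $t_*$. Since $\Delta w=\p_t^2w$ for $t\ge t_*$, local elliptic regularity shows that all derivatives of $w$ of order at most $2N$ are $O(\w t^{-\gamma})$ in $L^2(\cK_R)$, for every $R$. As $2N-2\ge m+6$, Sobolev embedding gives
\begin{equation}\label{loc}
|w|_{m+6}\le C_R\w t^{-\gamma}\quad\text{in }\cK_R.
\end{equation}
This proves \eqref{lin1} for bounded $r$.

Let $R_*=M_0+t_*+1$. Choose a smooth $\psi(x)$ equal to $0$ for $r\le R_*$ and to $1$ for $r\ge R_*+1$. Then $\psi w$ vanishes for $t\le1$, and $\Box(\psi w)=-[\Delta,\psi]w$ on $\R^2$. For $|a|\le m+4$, the function $h=\Box Z^a(\psi w)$ is supported in $\{t\ge1,\ r\le R_*+1\}$. By \eqref{loc}, $|h|+|h_t|\ls\w t^{-\gamma}$. For $r\ge2R_*+2$ the free fundamental solution gives
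\[
Z^aw(t,x)=\frac1{2\pi}\int_{|y|\le R_*+1}\int_0^\infty k(\lambda,\rho)\,h(s-\lambda,y)\,d\lambda\,dy,\qquad k=\frac1{\sqrt{\lambda(\lambda+2\rho)}},
\]
where $\rho=|x-y|\ge r/2\ge1$ and $s=t-\rho=-\sigma+O(1)$. A first derivative in $(t,x)$ replaces $kh$ by a combination of $kh_t$ and $k_\rho h$ with bounded coefficients independent of $\lambda$. We have
\[
k\le(\rho\lambda)^{-1/2},\qquad|k_\lambda|\le k/\lambda,\qquad|k_\rho|\le k/(1+\lambda).
\]
Integrating $kh_t$ by parts on $\lambda\ge1$, we therefore get
\[
\Big|\int_0^\infty kh_t\,d\lambda\Big|+\int_0^\infty|k_\rho h|\,d\lambda
\ls\rho^{-1/2}\Big(\w s^{-\gamma}+\int_1^\infty\lambda^{-3/2}\w{s-\lambda}^{-\gamma}d\lambda\Big)\ls\rho^{-1/2}\w s^{-\gamma}.
\]
For the last inequality, split the integral according to whether $|s-\lambda|\ge|s|/2$. This proves \eqref{lin1}.

\emph{Step 2: the radiation field.} For $r\ge R_*$ put $\Phi(r,\sigma,\theta)=\sqrt r\,w(r-\sigma,r\omega)$, extended by zero to $\sigma\ge M_0$. In these coordinates the wave equation reads
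\begin{equation}\label{Phi}
(\p_r+2\p_\sigma)\Phi_r=-r^{-2}\big(\p_\theta^2+\tfrac14\big)\Phi.
\end{equation}
By \eqref{lin1} and integration from $\sigma=M_0$,
\[
|D^b\Phi_\sigma|\ls\w\sigma^{-\gamma},\qquad|D^b\Phi|\ls\w\sigma^{1-\gamma}\qquad(|b|\le m+4).
\]
Apply $D^b\p_\sigma$ or $D^b$ to \eqref{Phi}, and integrate along the ray $(r+\lambda,\sigma+2\lambda)$, $\lambda\ge0$, until it reaches $\sigma=M_0$. This gives
\[
|\p_rD^b\Phi_\sigma|\ls r^{-2}\w\sigma^{1-\gamma},\qquad|\p_rD^b\Phi|\ls r^{-2}\w\sigma^{2-\gamma}\qquad(|b|\le m+2).
\]
Hence $\Phi$ and $\Phi_\sigma$ converge locally in $C^{m+2}$ as $r\to\infty$. The limits $F$ and $F_\sigma$ satisfy \eqref{lin2} and $|\Phi_\sigma-F_\sigma|\ls r^{-1}\w\sigma^{1-\gamma}$.

\emph{Step 3: proof of \eqref{lin3}.} We may assume $r\ge R_*$ and $\sigma\le M_0$. Then $r$ is comparable to $t$, and $\w\sigma\ls r$. The identities
\[
\sqrt r\,\p_tw=-\Phi_\sigma,\qquad\sqrt r\,\p_jw=\omega_j\Big(\Phi_\sigma+\Phi_r-\frac\Phi{2r}\Big)+(\p_j\theta)\Phi_\theta
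\]
and Step 2 give \eqref{lin3} for $|a|=1$. This argument used \eqref{lin1} only for $|a|\le2$, so it applies also to $\p^aw$ for $|a|\le m+1$. If \eqref{lin3} holds for such an $a$, then the radiation field of $\p^aw$ is $\tilde\omega^a\p_\sigma^{|a|}F$. The first order case, applied to $\p^aw$, then gives \eqref{lin3} at the next order.
\end{proof}

The coefficient of $\ve$ in (H3) gives the compatibility conditions for $w_B$. Thus $w_B\in\cX^{2N+1}$ by Lemma \ref{lem:local}(i), and Proposition \ref{prop:lin} applies to $w_B$.

\begin{corollary}
The maximum in \eqref{lifespan} is attained and is positive.
\end{corollary}

\begin{proof}
By \eqref{lin2}, it suffices to show that $q\p_\sigma^2F_0$ is positive somewhere. Suppose not. Then $q\p_\sigma F_0$ is monotone in $\sigma$ and tends to zero at both ends, so it vanishes. The trigonometric polynomial $q$ has finitely many zeros, so $\p_\sigma F_0\equiv0$. The conserved energy of $w_B$ is $\frac12\iint r|\p w_B|^2d\sigma\,d\theta$. Its integrand is $O(\w\sigma^{-2\gamma})$ by \eqref{lin1}, and tends to zero pointwise as $t\to\infty$ by \eqref{lin3}. By dominated convergence the energy is zero, contrary to (H2).
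\end{proof}

\section{The approximate solution}\label{sect4}

Fix $0<B<\tau_0$ and a parameter $L\ge4M_0$. In Sections \ref{sect4} and \ref{sect5} we assume that
\[
0\le t\le B^2/\ve^2,\qquad0<\ve\le\ve_0(B,L).
\]
Implicit constants may depend on $B$, but \emph{not on $\ve$ or $L$}. Constants that depend on $L$ are written $C_L$.

\subsection{Construction}

Choose a smooth $\chi:\R\to[0,1]$ with $\chi(s)=0$ for $s\le1$ and $\chi(s)=1$ for $s\ge2$. Put $\eta(t)=\chi(t/L)$, so that $|\eta^{(j)}|\ls t^{-j}$.

\medskip\noindent\textbf{The linear part.} Let $w_2$ solve
\begin{equation}\label{w2}
\Box w_2=-(1-\eta)\,Q(w_B,w_B),\qquad\cB w_2=0,\qquad(w_2,\p_tw_2)|_{t=0}=(u_0^2,u_1^2)|_{\ve=0}.
\end{equation}
The functions $U_k$ in (H3) are smooth in $(\ve,x)$ and vanish for $r\ge M_0$. Since $\eta=0$ near $t=0$, comparison of powers of $\ve$ in \eqref{QWE} gives
\begin{equation}\label{taylor}
U_k=\ve\,\p_t^kw_B(0,\cdot)+\ve^2\p_t^kw_2(0,\cdot)+O(\ve^3),
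\end{equation}
together with all $x$-derivatives. Here the time derivatives on the right are computed from the equations. Hence (H3) also gives the compatibility conditions for \eqref{w2}. The source in \eqref{w2} lies in $\cX^{2N-1}$, so $w_2\in\cX^{2N}$. The source vanishes for $t\ge2L$ and for $\sigma\ge M_0$. Thus Proposition \ref{prop:lin} applies to $w_2$, with constants $C_L$.

Let $F_2$ be the radiation field of $w_2$, and put
\[
w=w_B+\ve w_2,\qquad F=F_0+\ve F_2.
\]
If $\ve C_L$ is small, then $w$ and $F$ satisfy \eqref{lin1}--\eqref{lin3} with constants independent of $\ve$ and $L$, and
\begin{equation}\label{nofold}
1-\tau qF_{\sigma\sigma}\ge\tfrac12(1-B/\tau_0)>0\qquad\text{for }0\le\tau\le B.
\end{equation}

\medskip\noindent\textbf{The profile.} By \eqref{nofold}, the relation $\sigma=s-\tau q(\theta)F_\sigma(s,\theta)$ defines a function $s(\tau,\sigma,\theta)$ for $0\le\tau\le B$. Its derivatives of orders $1$ to $m+2$ are bounded, and so is $s-\sigma$. Put
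\[
V(\tau,\sigma,\theta)=F_\sigma(s(\tau,\sigma,\theta),\theta),\qquad W(\tau,\sigma,\theta)=\frac q2\int_0^\tau V^2(\tau',\sigma,\theta)\,d\tau'.
\]
Then $V$ solves Burgers' equation $V_\tau=qVV_\sigma$ with $V|_{\tau=0}=F_\sigma$. Therefore
\begin{equation}\label{burgers}
F_\sigma+W_\sigma=V,\qquad W_{\tau\sigma}=qVV_\sigma.
\end{equation}
Both $V$ and $W$ vanish for $\sigma\ge M_0$. By \eqref{lin2}, for $j+|b|\le m+2$,
\begin{equation}\label{VW}
|\p_\tau^jD^bV|\ls\w\sigma^{-\gamma},\qquad|\p_\tau^jD^bW|\ls\w\sigma^{-2\gamma},\qquad|D^bW|\ls\tau\w\sigma^{-2\gamma}.
\end{equation}

\medskip\noindent\textbf{The approximate solution.} Define
\[
\tau(t)=\ve\int_0^t\frac{\eta(t')}{2\sqrt{t'}}\,dt'\le\ve\sqrt t\le B,\qquad
G(t,\sigma,\theta)=\frac1\ve\,\chi\Big(\frac{4(t+\sigma)}t\Big)W(\tau(t),\sigma,\theta),
\]
and
\begin{equation}\label{uap}
u_{ap}=\ve w+u_{cor},\qquad u_{cor}=\ve^2r^{-1/2}G(t,r-t,\theta).
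\end{equation}
The corrector $u_{cor}$ is supported in $\{t\ge L,\ t/4\le r\le t+M_0\}$. This set does not meet the boundary, so $\cB u_{ap}=0$. For $r\ge t/2$ we have $G=W/\ve$.

\subsection{Estimates}

\begin{lemma}\label{lem:ap}
Let $R_{ap}=\Box u_{ap}+Q(u_{ap},u_{ap})$. Then
\begin{align}
|\p u_{ap}|_{m+1}&\ls\ve\w r^{-1/2}\w\sigma^{-\gamma}\ls\ve\w t^{-1/2},\label{ap1}\\
\|R_{ap}(t)\|_m&\le C_L\ve^3\,\mathbf 1_{\{t\le2L\}}+C\ve^2t^{-1-\kappa}\,\mathbf 1_{\{t\ge L\}}.\label{ap2}
\end{align}
\end{lemma}

\begin{proof}
We may assume $\sigma\le M_0$. We have $|\tau^{(j)}(t)|\ls\ve t^{1/2-j}$ and $\ve\ls t^{-1/2}$. Hence \eqref{VW} gives
\begin{equation}\label{G}
|\p_t^jD^bG|\ls t^{1/2-j}\w\sigma^{-2\gamma},\qquad j+|b|\le m+2.
\end{equation}
We shall use the following form of the chain rule on the support of $u_{cor}$. If $H(t,\sigma,\theta)$ satisfies $|\p_t^jD^bH|\ls t^{-j}M$ for $j+|b|\le|a|$, with some weight $M(t,\sigma)$, then
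\begin{equation}\label{chain}
\p^a(r^{-1/2}H)=r^{-1/2}\tilde\omega^a\p_\sigma^{|a|}H+O(t^{-3/2}M).
\end{equation}
Indeed, $\p_\alpha\sigma=\omega_\alpha$, while a derivative that acts through $\theta$, through a power of $r$, or through the first argument of $H$ gains a factor $t^{-1}$.

Taking $H=G$, we find $|u_{cor}|_{m+2}\ls\ve^2\w\sigma^{-2\gamma}\ls\ve t^{-1/2}\w\sigma^{-2\gamma}$. Together with \eqref{lin1} and $\w t\ls\w r\w\sigma$, this proves \eqref{ap1}.

By \eqref{w2}, $R_{ap}=R_1+R_2$, where
\[
R_1=(1-\eta)\big[Q(u_{ap},u_{ap})-Q(\ve w_B,\ve w_B)\big],\qquad R_2=\Box u_{cor}+\eta\,Q(u_{ap},u_{ap}).
\]
The term $R_1$ is supported in $\{t\le2L,\ r\le2L+M_0\}$. There $|\p(u_{ap}-\ve w_B)|_{m+1}\le C_L\ve^2$, and so $\|R_1\|_m\le C_L\ve^3$.

The term $R_2$ is supported in $t\ge L$. We claim that
\begin{equation}\label{R2}
|R_2|_m\ls\ve^2t^{-1}\w r^{-1}\w\sigma^{1-2\gamma}.
\end{equation}
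Let $|a|\le m$. In polar coordinates,
\[
\Box u_{cor}=\ve^2r^{-1/2}\Big(-2G_{t\sigma}+G_{tt}-r^{-2}\big(G_{\theta\theta}+\tfrac14G\big)\Big).
\]
So \eqref{G} and \eqref{chain} give
\begin{equation}\label{boxcor}
\p^a\Box u_{cor}=-2\ve^2r^{-1/2}\tilde\omega^a\p_\sigma^{|a|}G_{t\sigma}+O(\ve^2t^{-2}\w\sigma^{-2\gamma})=O(\ve^2t^{-1}\w\sigma^{-2\gamma}).
\end{equation}

For $r\le t/2$, $\w\sigma$ is comparable to $t$. Then each of the two terms of $R_2$ satisfies \eqref{R2}, by \eqref{boxcor} and \eqref{ap1}.

For $r\ge t/2$ the two terms cancel to leading order. By \eqref{burgers}, $2G_{t\sigma}=\eta t^{-1/2}qVV_\sigma$. Also, \eqref{lin3}, \eqref{chain} with $H=G$, and \eqref{burgers} give
\[
\p^{a'}u_{ap}=\ve r^{-1/2}\tilde\omega^{a'}\p_\sigma^{|a'|-1}V+O(\ve t^{-3/2}\w\sigma^{1-\gamma}),\qquad1\le|a'|\le m+2.
\]
Both terms on the right are $O(\ve t^{-1/2}\w\sigma^{-\gamma})$. By Leibniz' rule and the definition of $q$,
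\[
\p^a\big(\eta\,Q(u_{ap},u_{ap})\big)=\ve^2\eta\,r^{-1}q\,\tilde\omega^a\p_\sigma^{|a|}(VV_\sigma)+O(\ve^2t^{-2}\w\sigma^{1-2\gamma}).
\]
Adding \eqref{boxcor}, we obtain
\[
\p^aR_2=\ve^2\eta\,r^{-1/2}\big(r^{-1/2}-t^{-1/2}\big)q\,\tilde\omega^a\p_\sigma^{|a|}(VV_\sigma)+O(\ve^2t^{-2}\w\sigma^{1-2\gamma}).
\]
Since $|r^{-1/2}-t^{-1/2}|\ls t^{-3/2}|\sigma|$, the claim \eqref{R2} follows from \eqref{VW}.

Finally, splitting the integral at $r=t/2$ and using $\gamma<3/4$,
\[
\|R_2\|_m^2\ls\ve^4t^{-2}\int_0^{t+M_0}\w r^{-1}\w{r-t}^{2-4\gamma}dr\ls\ve^4t^{-4\gamma}\ln t\ls\ve^4t^{-2-2\kappa}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sect5}

\subsection{Energy estimate}

The next lemma is the standard energy inequality. It uses no decay and no geometric property of the obstacle.

\begin{lemma}\label{lem:energy}
There are $a_0\in(0,1)$ and $C$, depending only on $N$, $Q$ and $\cK$, with the following property. Let $1\le k\le2N$ and $T<T_\ve$, and let $\tilde u\in\cX^{k+2}([0,T])$ satisfy $\cB\tilde u=0$. Put
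\[
v=u-\tilde u,\qquad R=\Box\tilde u+Q(\tilde u,\tilde u),\qquad A(t)=\sup_x\big(|\p\tilde u|_{k+1}+|\p v|_N\big).
\]
If $A\le a_0$ on $[0,T]$, then for $t\le T$,
\begin{equation}\label{energy}
\|\p v(t)\|_k\le C\Big(\|\p v(0)\|_k+\|R(t)\|_{k-1}+\int_0^t\|R\|_k\,ds\Big)\exp\Big(C\int_0^tA\,ds\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $P=\Box+Q(u,\cdot)=g^{\alpha\beta}\p^2_{\alpha\beta}$. Then $Pv=-Q(v,\tilde u)-R$. Write $u=\tilde u+v$ and use Leibniz' rule. In a product $\p\p^av\,\p\p^bv$ with $|a|+|b|\le k+1$, one of $|a|,|b|$ is at most $N$, and we bound that factor by $A$. This gives
\begin{equation}\label{source}
\|\Box v\|_{k-1}\ls A\|\p v\|_k+\|R\|_{k-1},\qquad\|P\p_t^jv\|_0\ls A\|\p v\|_k+\|R\|_k\quad(j\le k).
\end{equation}
Apply \eqref{elliptic} to the time derivatives of $v$, with $\Delta=\p_t^2-\Box$. By induction on the number of space derivatives, $\|\p v\|_k\ls\sum_{j\le k}\|\p\p_t^jv\|_0+\|\Box v\|_{k-1}$. For small $a_0$, the first inequality in \eqref{source} then yields
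\begin{equation}\label{recover}
\|\p v\|_k\ls\sum_{j\le k}\|\p\p_t^jv\|_0+\|R\|_{k-1}.
\end{equation}

For $\phi=\p_t^jv$ we have
\[
\p_t\phi\,P\phi=\p_\alpha\big(g^{\alpha\beta}\p_\beta\phi\,\p_t\phi\big)-\tfrac12\p_t\big(g^{\alpha\beta}\p_\alpha\phi\,\p_\beta\phi\big)+O(A|\p\phi|^2).
\]
The boundary flux $n_\alpha g^{\alpha\beta}\p_\beta\phi\,\p_t\phi$ vanishes. In the Dirichlet case this is because $\p_t\phi=0$. In the Neumann case $\p\phi$ and $\p u$ are orthogonal to $\bn$, so $n_\alpha g^{\alpha\beta}\p_\beta\phi=0$ by (H4). The energy density
\[
e(\phi)=g^{0\beta}\p_\beta\phi\,\p_t\phi-\tfrac12g^{\alpha\beta}\p_\alpha\phi\,\p_\beta\phi
\]
is comparable to $|\p\phi|^2$ for small $a_0$. Put $E^2=\sum_{j\le k}\int_\cK e(\p_t^jv)\,dx$. Integrating over $\cK$ and using \eqref{source} and \eqref{recover}, we get
\[
\frac d{dt}E^2\le CE\big(AE+\|R\|_k\big).
\]
(For $j=2N$, one applies the identity to difference quotients in $t$ of $\p_t^{j-1}v$ and passes to the limit.) Gronwall's inequality and \eqref{recover} give \eqref{energy}.
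\end{proof}

\subsection{The continuity argument}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $B<\tau_0$ and let $v=u-u_{ap}$. The corrector vanishes near $t=0$, so \eqref{taylor} gives $\|\p v(0)\|_m\ls\ve^3$. Suppose that $T<\min\{T_\ve,B^2/\ve^2\}$ and that
\begin{equation}\label{BA}
\|\p v(t)\|_m\le\ve^2\qquad\text{for }0\le t\le T.
\end{equation}
We apply Lemma \ref{lem:energy} with $k=m=N+2$ and $\tilde u=u_{ap}$. By \eqref{ap1} and $H^2(\cK)\subset L^\infty(\cK)$,
\[
A(t)\ls\ve\w t^{-1/2}+\ve^2,\qquad\int_0^TA\,dt\ls B+B^2.
\]
Hence \eqref{energy} and \eqref{ap2} give
\[
\|\p v(t)\|_m\le C\ve^2L^{-\kappa}+C_L\ve^3,
\]
where $C$ does not depend on $L$ or $\ve$. First choose $L$ with $CL^{-\kappa}\le1/4$, and then take $\ve$ so small that $C_L\ve\le1/4$. This improves the right side of \eqref{BA} to $\ve^2/2$. By continuity, \eqref{BA} holds for all $t<\min\{T_\ve,B^2/\ve^2\}$. In particular $|\p u|_N\ls\ve$ there.

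Suppose that $T_\ve\le B^2/\ve^2$. Lemma \ref{lem:energy} with $k=2N$ and $\tilde u=0$ shows that $\|\p u\|_{2N}$ is bounded on $[0,T_\ve)$. So is $\|u\|_0$, by integration in time. This contradicts Lemma \ref{lem:local}(ii). Thus $\ve\sqrt{T_\ve}>B$ for all small $\ve$. Letting $B\to\tau_0$ proves \eqref{lifespan}.
\end{proof}

\section{The upper bound and proof of Theorem \ref{thm2}}\label{sect6}

This section is independent of Sections \ref{sect4} and \ref{sect5}. Here $q=2c'(0)$, $F_0=F_0(\sigma)$ and $c=c(\p_tu)$. While $\p_tu$ is small, define the weighted Riemann invariants
\[
X=\sqrt r\,\big(\Psi(\p_tu)-\p_ru\big),\qquad Y=\sqrt r\,\big(\Psi(\p_tu)+\p_ru\big),\qquad\Psi(p)=\int_0^p\frac{dy}{c(y)}.
\]
Equation \eqref{radial} becomes
\begin{equation}\label{XY}
(\p_t+c\p_r)X=\frac c{2r}Y,\qquad(\p_t-c\p_r)Y=-\frac c{2r}X.
\end{equation}
At $r=1$ we have $X=-Y$ in the Dirichlet case and $X=Y$ in the Neumann case. By finite propagation speed, $X=Y=0$ for $r\ge t+M_0$.

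\begin{proof}[Proof of Theorem \ref{thm2}]
Let $B>\tau_0$. Since $1-BqF_0''$ is negative somewhere, there are $s_1<s_2<M_0$ with
\begin{equation}\label{cross}
s_1-BqF_0'(s_1)>s_2-BqF_0'(s_2).
\end{equation}
Suppose that $T_\ve>B^2/\ve^2$ for arbitrarily small $\ve$. We take $t_0$ large, and then $\ve$ small depending on $t_0$. Implicit constants are independent of both.

\emph{Step 1: the interval $[0,t_0]$.} Add a source $h$ to \eqref{XY}, and let $M(t)$ be the larger of the sup norms in $r$ of the two components of a solution. Follow a characteristic into the past, reflecting it if it meets $r=1$. As long as $1/2\le c\le2$, this gives
\[
M(t)\le M(0)+\int_0^t\big(M+\sup_r|h|\big)\,dt'.
\]
By Gronwall's inequality and continuity, $|X|+|Y|\le C_{t_0}\ve$ on $[0,t_0]$. The pair $\ve\sqrt r(\p_tw_B\mp\p_rw_B)$ solves \eqref{XY} with $c=1$. Hence it solves \eqref{XY} itself up to a source of size $C_{t_0}\ve^2$. The same inequality shows that it differs from $(X,Y)$ by at most $C_{t_0}\ve^2$. By \eqref{lin3}, at the points $(t_0,t_0+s)$ with $s_1\le s\le M_0$,
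\begin{equation}\label{start}
X=-2\ve F_0'(s)+O(\ve/t_0),\qquad Y=O(\ve/t_0).
\end{equation}

\emph{Step 2: the interval $[t_0,B^2/\ve^2]$.} Let $\Gamma_s$ be the integral curve of $\p_t+c\p_r$ through $(t_0,t_0+s)$, so that $\Gamma_{M_0}$ is the line $r=t+M_0$. Let $\cD_T$ be the region between $\Gamma_{s_1}$ and $\Gamma_{M_0}$ for $t_0\le t\le T\le B^2/\ve^2$. Assume that in $\cD_T$,
\begin{equation}\label{BA2}
r\ge t/2,\qquad|X|+|Y|\le(2\sup|F_0'|+1)\ve.
\end{equation}
Then $|c-1|\ls\ve t^{-1/2}$, and so $|r-t|\ls1$ in $\cD_T$. An integral curve of $\p_t-c\p_r$, followed into the past from a point of $\cD_T$, therefore reaches $\Gamma_{M_0}$ or the line $t=t_0$ within time $O(1)$. It stays in $\cD_T$ until then. By \eqref{XY} and \eqref{start}, $Y=O(\ve/t)$ in $\cD_T$. Integrating the first equation of \eqref{XY}, we get
\[
X=-2\ve F_0'(s)+O(\ve/t_0)\quad\text{on }\Gamma_s.
\]
For large $t_0$ these bounds improve \eqref{BA2}. So they hold up to $T=B^2/\ve^2$.

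\emph{Step 3: the characteristics cross.} Since $\Psi(\p_tu)=(X+Y)/(2\sqrt r)$, we have along $\Gamma_s$
\[
\frac d{dt}(r-t)=c-1=-\frac{q\ve}{2\sqrt t}F_0'(s)+O\Big(\frac\ve{t_0\sqrt t}+\frac{\ve^2}t\Big).
\]
At time $B^2/\ve^2$, the curve $\Gamma_s$ therefore has reached
\[
r-t=s-BqF_0'(s)+O\big(t_0^{-1}+\ve\sqrt{t_0}+\ve^2|\ln\ve|\big).
\]
By \eqref{cross}, the curves $\Gamma_{s_1}$ and $\Gamma_{s_2}$ have changed order. This is impossible for integral curves of a $C^1$ vector field. Hence $T_\ve\le B^2/\ve^2$ for all small $\ve$. Letting $B\to\tau_0$ completes the proof.
\end{proof}

\end{document}
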